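\documentclass[12pt,fleqn]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathfrak{A}}
\newcommand{\an}{\mathcal{S}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\supp}{supp}

\title{A L\"uscher--Mack theorem for locally covariant 2d CFT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

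\begin{abstract}
Crawford, Rejzner and Vicedo computed the conformal anomaly of the stress-energy tensor of the massless scalar field on 2-dimensional globally hyperbolic spacetimes, and proposed that every conformally covariant theory has the same anomaly up to a central charge. We determine when this is true. On Minkowski space and the cylinder, every locally covariant conserved tensor which depends smoothly on the background obeys the Schwarzian transformation law. No state, positivity, Lagrangian or scaling hypothesis is needed. On curved spacetimes, we prove the proposed formula for symmetric, frame-independent tensors of dimension two whenever the lowest scaling dimension of the theory exceeds $-12$, and we show that it can fail at $-12$. For frame-dependent tensors, which allow unequal left and right central charges, the sharp threshold is $-4$.
\end{abstract}

\tableofcontents

\section{Introduction}

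Two-dimensional conformal field theory (CFT) is one of the few subjects in which the rigorous approaches to quantum field theory (QFT) can be compared on non-trivial examples, and the stress-energy tensor is central to all of them. In the Wightman framework its structure is fixed by the theorem of L\"uscher and Mack \cite{LM}; see \cite[\S2]{FH} for a statement. In a dilation invariant theory, a conserved symmetric tensor of dimension two which generates translations is traceless, and its chiral components obey the Virasoro relations. The proof relies on the vacuum and on Hilbert space positivity. Neither is among the data of a locally covariant QFT \cite{BFV,HW01}, or of perturbative algebraic QFT (pAQFT).

Local conformal covariance was introduced by Pinamonti \cite{Pin}. Crawford, Rejzner and Vicedo \cite{CRV} applied it to the massless scalar field in two dimensions. They showed that the stress-energy tensor of this field fails to be primary by a c-number term $\widetilde S(\chi)$, which extends the Schwarzian derivative to all conformal embeddings $\chi$. At the end of \cite[\S4.3]{CRV} they asked for a L\"uscher--Mack theorem in this setting: in \emph{any} conformally covariant theory, the anomaly should be a constant multiple of $\widetilde S(\chi)$.

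Their sequel \cite{CRV2} constrains the commutators of homogeneously scaling chiral fields, and Benini, Giorgetti and Schenkel \cite{BGS} reduced 2d conformal theories to data on Minkowski space and the cylinder. The model-independent results on the anomaly that we know of assume more than covariance. Fewster and Hollands \cite{FH} start from a unitary multiplier representation of the diffeomorphism group. Hollands and Wald \cite{HW05} derive a consistency condition for a trace which is a c-number. The physical argument of Farnsworth, Luty and Prilepina \cite{FLP} uses unitarity to limit the operators which can appear.

In the present paper we answer the question of \cite{CRV}. We take a stress-energy tensor to be any locally covariant, conserved tensor field which depends smoothly on the background. Our results are as follows.
\begin{itemize}
\item On Minkowski space and the cylinder the Schwarzian law holds with no further hypothesis (Theorem~\ref{thm:flat}). If the tensor generates translations, the Virasoro relations follow (Corollary~\ref{cor:vir}).
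\item On general spacetimes the expected law always holds after subtracting a cosmological term and a conserved tensor which vanishes on inertial frames (Theorem~\ref{thm:split}).
\item For a tensor of dimension two nothing needs to be subtracted, provided the lowest scaling dimension of the theory exceeds $-4$. If the tensor is symmetric and frame independent, $-4$ can be replaced by $-12$ (Theorem~\ref{thm:main}). For comparison, the lowest dimension is $0$ for the massless scalar, and for theories with a dilation invariant vacuum which is faithful on local observables.
\item Both thresholds are sharp (Theorem~\ref{thm:sharp}). In particular, the proposed formula is false without some restriction on the theory.
\end{itemize}
Positivity is replaced throughout by conservation on curved backgrounds. That conservation can exclude an operator-valued multiple of the curvature from the trace is a known idea in physics; see \cite[\S4.1]{FLP}. As in the question of \cite{CRV}, and unlike in \cite{LM}, conformal covariance of the theory is an assumption here.

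\section{Mathematical Preliminaries}

We first recall the category of spacetimes used in \cite{CRV} and define stress-energy tensors. We then reduce their study to the plane, and give a criterion for a field to be a c-number.

\subsection{Framed Spacetimes}

An object of $\mathsf{CFLoc}$ is a connected 2-manifold with a coframe, $\sM=(M,(e^\ell,e^r))$, such that $g=e^\ell\odot e^r$ is globally hyperbolic. The dual frame is $(e_\ell,e_r)$. A morphism $\chi:\sM\to\sN$ is an embedding with causally convex image such that $\chi^*\tilde e^i=\omega_ie^i$ for positive functions $\omega_\ell,\omega_r$. We call $\chi$ \emph{strict} if $\omega_\ell=\omega_r=1$, \emph{rigid} if both functions are constant, and \emph{isometric} if $\omega_\ell\omega_r=1$. The frame is \emph{inertial} if $de^\ell=de^r=0$, as for the usual frames of Minkowski space and the Einstein cylinder.

\begin{definition}[Theory]
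A \emph{theory} is a functor $\A$ from $\mathsf{CFLoc}$ to Hausdorff locally convex complex vector spaces and continuous linear maps. A \emph{constant} of $\A$ is a family $c_\sM\in\A(\sM)$ with $\A\chi\,c_\sM=c_\sN$ for every morphism $\chi:\sM\to\sN$.
\end{definition}

A conformally covariant theory on unframed spacetimes gives such a functor by forgetting the frame. We shall need a product of observables only for the commutation relations. Constants play the role of c-numbers. In a direct sum of theories they need not be multiples of the unit, and neither need the central charge.

For $a=(a^\ell,a^r)\in\mathfrak E:=C^\infty(\R^2,\R^2)$, let $\M_a$ be the plane with coframe $(e^{a^\ell}du,e^{a^r}dv)$. Its metric is $e^\rho du\,dv$, where $\rho=a^\ell+a^r$. It is inertial when $a=(a^\ell(u),a^r(v))$, and we then call $a$ inertial too. The identity map is an isomorphism $j_a$ from $\M_a$ to Minkowski space $\M:=\M_0$. The automorphisms of $\M$ are the maps $\psi(u,v)=(\mu(u),\nu(v))$ with $\mu,\nu\in\mathrm{Diff}_+(\R)$. Such a map is strict as a morphism $\M_{\psi^\sharp a}\to\M_a$, where
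\[
\psi^\sharp a=a\circ\psi+(\log\mu',\log\nu').
\]
Integrals over the plane are taken with respect to $du\,dv$.

We call a morphism $\iota:\M\to\sM$ a \emph{chart}, and put $a_\iota=(\log\omega_\ell,\log\omega_r)$. By strong causality, each point of $\sM$ has a causally convex neighbourhood which is a rectangle in null coordinates, so charts cover $\sM$. If $\iota(x)=\iota'(x')$, then $\iota=\iota'\circ\psi$ near $x$ for some automorphism $\psi$, since germs of increasing diffeomorphisms extend to $\R$.

For a bounded open rectangle $O=I\times J\subset\M$, let $\A_O$ be the closure of the image of $\A(O)\to\A(\M)$. If two morphisms out of $\M$ agree on $O$, then their images under $\A$ agree on $\A_O$.

\subsection{Stress-Energy Tensors}

Let $\mathfrak T(M)$ be the space of compactly supported smooth sections of $\mathrm{End}(TM)$. We regard $h\in\mathfrak T(M)$ as the variation $\delta_he^i=e^i\circ h$ of the coframe. A compactly supported vector field $Y$ determines $h_Y\in\mathfrak T(M)$ through $\mathcal L_Ye^i=e^i\circ h_Y$. Given linear maps $T_\sM:\mathfrak T(M)\to\A(\sM)$, we define their \emph{anomaly} and their expression on the plane by
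\[
\an(\chi)(h)=\A\chi\,T_\sM(h)-T_\sN(\chi_*h),\qquad T[a]=\A j_a\circ T_{\M_a}.
\]

\begin{definition}[Stress-Energy Tensor]
The family $T$ is a \emph{stress-energy tensor} if
\begin{enumerate}
\item $\an(\chi)=0$ for every strict morphism $\chi$; \hfill(\emph{Covariance})
\item $T_\sM(h_Y)=0$ for all $\sM$ and $Y$; \hfill(\emph{Conservation})
\item $(a,h)\mapsto T[a](h)$ is Bastiani smooth, for $a\in\mathfrak E$ and $h$ supported in any fixed compact set. \hfill(\emph{Smoothness})
\end{enumerate}
It is \emph{homogeneous} if $\an$ vanishes on rigid morphisms. It is \emph{metric} if $\an$ vanishes on isometric morphisms and $T_\sM(h)=0$ for all $g$-antisymmetric $h$.
\end{definition}

Formally $T_\sM(h)=\int T^\mu{}_\nu h^\nu{}_\mu\,\mathrm{dVol}$. A metric tensor is thus a symmetric, frame-independent one, and for it conservation means $\nabla^\mu T_{\mu\nu}=0$. Homogeneity says that $T$ has its classical weights under rigid boosts and dilations, so that it has dimension two. Smoothness is the analogue of the regularity axiom of \cite{HW01}. Since $\chi_*(f\,e^r\otimes e_\ell)=\chi_*(\omega_\ell\omega_r^{-1}f)\,\tilde e^r\otimes\tilde e_\ell$, the quantity $\an(\chi)(f\,e^r\otimes e_\ell)$ measures the failure of the chiral component to be primary of weight $(2,0)$. This is the anomaly considered in \cite{CRV}.

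On the plane we use the components
\begin{gather*}
T_\ell[a](f)=T[a](f\,dv\otimes\p_u),\qquad T_r[a](f)=T[a](f\,du\otimes\p_v),\\
\Theta_\ell[a](f)=T[a](f\,du\otimes\p_u),\qquad \Theta_r[a](f)=T[a](f\,dv\otimes\p_v).
\end{gather*}
So $T_\ell=T_{uu}$ and $T_r=T_{vv}$. We smear the pair $\Theta=(\Theta_\ell,\Theta_r)$ with $\R^2$-valued test functions.

\begin{lemma}\label{lem:plane}
Stress-energy tensors correspond bijectively to smooth families of linear maps $T[a]:\mathfrak T(\R^2)\to\A(\M)$ with the following properties.
\begin{itemize}
\item[\textup{(P1)}] If $\supp h\subset O$, then $T[a](h)$ lies in $\A_O$ and depends only on $a|_O$ and $h$.
\item[\textup{(P2)}] $\A\psi\,T[\psi^\sharp a](h)=T[a](\psi_*h)$ for every automorphism $\psi$ of $\M$.
\item[\textup{(P3)}] $T[a](dY)+\Theta[a](Ya)=0$ for every compactly supported $Y=\xi\p_u+\eta\p_v$, where $dY=d\xi\otimes\p_u+d\eta\otimes\p_v$. Equivalently,
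\[
\p_vT_\ell+\p_u\Theta_\ell=\Theta\cdot\p_ua,\qquad \p_uT_r+\p_v\Theta_r=\Theta\cdot\p_va .
\]
\end{itemize}
In a chart $\iota$ the anomaly is
\begin{equation}\label{eq:anomaly}
\an(\chi)(\iota_*h)=\A(\chi\iota)\big(T[a_\iota](h)-T[a_{\chi\iota}](h)\big).
\end{equation}
Hence $T$ is homogeneous if and only if $T[a+s]=T[a]$ for all $s\in\R^2$. It is metric if and only if $T[a]$ depends only on $\rho$ and $\Theta_\ell=\Theta_r$.
\end{lemma}

\begin{proof}
Properties (P1) and (P2) are covariance under the strict morphisms $O\hookrightarrow\M_a$ and $\psi:\M_{\psi^\sharp a}\to\M_a$. Property (P3) is conservation, because $\mathcal L_Y(e^{a^\ell}du)=e^{a^\ell}(d\xi+(Ya^\ell)du)$, and similarly for $e^{a^r}dv$. Covariance also gives
\begin{equation}\label{eq:chart}
T_\sM(\iota_*h)=\A\iota\,T[a_\iota](h),
\end{equation}
which implies \eqref{eq:anomaly}.

Conversely, take \eqref{eq:chart} as a definition. Suppose that $\iota=\iota'\psi$ on a rectangle $O\supset\supp h$. Then $a_\iota=\psi^\sharp a_{\iota'}$ on $O$, so by (P1) and (P2)
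\[
\A\iota\,T[a_\iota](h)=\A\iota'\,\A\psi\,T[\psi^\sharp a_{\iota'}](h)=\A\iota'\,T[a_{\iota'}](\psi_*h).
\]
A partition of unity therefore defines $T_\sM$ unambiguously. It is covariant by \eqref{eq:anomaly} and conserved by (P3).
\end{proof}

By a partition of unity again, $T[a](h)$ depends on $a$ only in a neighbourhood of $\supp h$.

\subsection{Local Fields and Constants}

By a \emph{local field} we mean a continuous linear map $X:C_c^\infty(\R^2)\to\A(\M)$ which is translation covariant and satisfies $X(f)\in\A_O$ whenever $\supp f\subset O$. The letter $\varpi$ will denote a continuous linear functional on $\A(\M)$.

\begin{lemma}\label{lem:const}
Evaluation at $\M$ identifies the constants with the closed subspace $\cc=\bigcap_O\A_O$. If a local field satisfies $\p_u^mX=\p_v^mX=0$ for some $m$, then $X(f)=c\int f$ for some $c\in\cc$.
\end{lemma}

\begin{proof}
The value of a constant at $\M$ lies in $\cc$, and it determines the constant through charts. Conversely, let $c\in\cc$. Given an automorphism $\psi$, choose another, $\psi'$, which agrees with $\psi$ on one rectangle and with the identity on a distant one. Then $\A\psi\,c=\A\psi'c=c$. It follows that $\A\iota\,c=\A\iota'c$ for overlapping charts. As $\sM$ is connected, $c_\sM:=\A\iota\,c$ is independent of $\iota$, and this family is a constant.

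For the second claim, each distribution $\varpi\circ X$ is a polynomial of degree less than $m$ in each variable. Hence $X(f)$ depends only on finitely many moments of $f$. These can be matched by a test function supported in any given rectangle, so $X(f)\in\cc$. Translations then act trivially on $X(f)$. Thus each $\varpi\circ X$ is translation invariant, and $X(f)$ depends only on $\int f$.
\end{proof}

For an index $\alpha=(i,m,n)$, with $i\in\{\ell,r\}$, write $a_\alpha=\p_u^m\p_v^na^i$ and $|\alpha|=m+n$. For a tuple $\boldsymbol\alpha=(\alpha_1,\dots,\alpha_k)$, put $|\boldsymbol\alpha|=\sum_j|\alpha_j|$.

\begin{lemma}\label{lem:coeff}
Let $K$ be the $k$-th derivative at $a=0$ of a component of a stress-energy tensor. There are unique linear maps $X_{\boldsymbol\alpha}$ such that
\begin{equation}\label{eq:coeff}
K(a_1,\dots,a_k;f)=\sum_{\boldsymbol\alpha}X_{\boldsymbol\alpha}\big(f\,(a_1)_{\alpha_1}\cdots(a_k)_{\alpha_k}\big)
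\end{equation}
for all polynomial $a_1,\dots,a_k$. Each $X_{\boldsymbol\alpha}$ is a local field.
\end{lemma}

\begin{proof}
Insert the monomials corresponding to $\boldsymbol\alpha$. Then \eqref{eq:coeff} expresses $X_{\boldsymbol\alpha}(f)$ through a value of $K$ and finitely many terms $X_{\boldsymbol\beta}(Pf)$, with $P$ a monomial and $|\boldsymbol\beta|<|\boldsymbol\alpha|$. This recursion gives existence, uniqueness and continuity. It also gives localisation, because $\A_O$ is closed. Translation covariance follows from (P2) and uniqueness.
\end{proof}

\section{Minkowski Space and the Cylinder}

In this section $T$ is an arbitrary stress-energy tensor of an arbitrary theory. We show that its first-order response to a rescaling of the frame is a c-number. We then integrate this to obtain the Schwarzian law, and deduce the Virasoro relations.

\subsection{The Linear Response}

Let $a$ have compact support, and let $Y$ be a compactly supported vector field equal to $\p_u$ or $\p_v$ near $\supp a$. Then $dY$ is supported where $a$ vanishes, so $T[a](dY)=T[0](dY)=0$. By (P3) we obtain the exact identities
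\begin{equation}\label{eq:key}
\Theta[a](\p_ua)=\Theta[a](\p_va)=0 .
\end{equation}
Physically, a localised rescaling of the frame transfers no net momentum. We use a dot for the derivative with respect to $a$ at $a=0$.

\begin{prop}\label{prop:linear}
The fields $\Theta_\ell[0]$ and $\Theta_r[0]$ are constants $\Lambda_\ell$ and $\Lambda_r$, and $\p_vT_\ell[0]=\p_uT_r[0]=0$. Moreover, $\dot T(a;h)\in\cc$ for all $a$ and $h$.
\end{prop}

\begin{proof}
Replace $a$ by $sa$ in \eqref{eq:key}. The term of order $s$ gives $\p_u\Theta[0]=\p_v\Theta[0]=0$, so the first statement follows from Lemma~\ref{lem:const} and (P3). The term of order $s^2$ gives, after polarisation,
\begin{equation}\label{eq:polar}
\dot\Theta(a;\p b)=-\dot\Theta(b;\p a),\qquad \p\in\{\p_u,\p_v\},
\end{equation}
for compactly supported $a$ and $b$. Applying this twice, we find
\[
\dot\Theta(\p_va;\p_uf)=-\dot\Theta(f;\p_u\p_va)=\dot\Theta(\p_ua;\p_vf).
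\]
By locality the outer terms agree for every smooth $a$, and in particular for polynomials.

Fix one component of $f$ and one of $a$, and let $X_{m,n}$ be the coefficient of $a_{m,n}=\p_u^m\p_v^na$ given by Lemma~\ref{lem:coeff}. The last identity reads
\[
\sum_{m,n}X_{m,n}\big(\p_u(fa_{m,n+1})-\p_v(fa_{m+1,n})\big)=0 .
\]
By uniqueness of coefficients, $\p_uX_{m,n-1}=\p_vX_{m-1,n}$ for all $m,n\ge0$, where a field with a negative index is zero. Iterating gives
\[
\p_u^{m+1}X_{m,n}=\p_v^{n+1}X_{m,n}=0 .
\]
By Lemma~\ref{lem:const}, every $X_{m,n}$ is a constant. Polynomials are dense in $\mathfrak E$, so $\dot\Theta$ takes values in $\cc$.

Finally, let $a$ have compact support and let $\varpi$ annihilate $\cc$. The distribution $\varpi\circ\dot T_\ell(a;\cdot)$ has compact support, and the linearisation of (P3) shows that it is annihilated by $\p_v$. It therefore vanishes, and $\dot T_\ell(a;f)\in\cc$ by the Hahn--Banach theorem. Locality removes the restriction on $a$. The same argument applies to $\dot T_r$.
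\end{proof}

The coefficients of $\dot\Theta$, $\dot T_\ell$ and $\dot T_r$ are thus constants. Writing $p,q$ for $\p_u,\p_v$, we collect them into formal series: a $2\times2$ matrix $\theta(p,q)$, with rows $\theta_\ell,\theta_r$, and two row vectors $t_\ell(p,q)$, $t_r(p,q)$. After applying any $\varpi$, these series are polynomials and represent the derivatives for all smooth $a$. Indeed, the Schwartz kernels are then translation invariant and supported on the diagonal. Equation \eqref{eq:polar} and the linearisation of (P3) become
\begin{equation}\label{eq:symbols}
\begin{gathered}
\theta(p,q)^{\mathsf T}=\theta(-p,-q),\\
q\,t_\ell+p\,\theta_\ell=p\,(\Lambda_\ell,\Lambda_r),\qquad
p\,t_r+q\,\theta_r=q\,(\Lambda_\ell,\Lambda_r).
\end{gathered}
\end{equation}
In particular $\Lambda_r=\theta_{\ell r}(0,0)=\theta_{r\ell}(0,0)=\Lambda_\ell$. We call this common value $\Lambda$.

\begin{definition}[Central Charges]
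The \emph{central matrix} $C$ of $T$ is $-24\pi$ times the coefficient of $pq$ in $\theta$. Its diagonal entries $c_\ell,c_r$ are the \emph{central charges}.
\end{definition}

By \eqref{eq:symbols}, $C$ is a symmetric matrix of constants. If $T$ is metric, then the two rows of $C$ agree, so all four entries equal a single constant $c$. This is the familiar statement that $c_\ell\ne c_r$ entails a gravitational anomaly \cite{AW}.

\subsection{The Schwarzian Derivative}

\begin{theorem}\label{thm:flat}
Let $T$ be any stress-energy tensor. For every inertial $a$ we have
\begin{equation}\label{eq:flat}
T_\ell[a]=T_\ell[0]+\frac{c_\ell}{24\pi}\Big(\p_u^2a^\ell-\tfrac12(\p_ua^\ell)^2\Big),\qquad \Theta_\ell[a]=\Lambda e^\rho ,
\end{equation}
and likewise with $(\ell,u)$ replaced by $(r,v)$. In particular, for an automorphism $\psi=(\mu,\nu)$ of $\M$,
\[
\an(\psi)(f\,dv\otimes\p_u)=-\frac{c_\ell}{24\pi}\int S(\mu)f,\qquad
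S(\mu)=\frac{\mu'''}{\mu'}-\frac32\Big(\frac{\mu''}{\mu'}\Big)^2 .
\]
\end{theorem}

\begin{proof}
Let $a$ and $b$ be inertial, and fix a test function $f$. Changing $b$ outside a rectangle containing $\supp f$, we may assume that $b=\psi^\sharp0$ for an automorphism $\psi$. Then (P2) gives $\Theta_\ell[b](f)=\Lambda\int f\mu'\nu'$, which is the second formula. It also gives
\[
T_\ell[b+\epsilon a](f)=\A\psi^{-1}\,T_\ell[\epsilon\,a\circ\psi^{-1}]\big((\mu'f/\nu')\circ\psi^{-1}\big).
\]
From now on we suppress an arbitrary functional $\varpi$. By \eqref{eq:symbols} we have $t_\ell(0,q)=0$, so $\dot T_\ell(a)=\sum_{m\ge1}t_m\p_u^ma^\ell$ for inertial $a$. The coefficient of $p^2q$ in \eqref{eq:symbols} gives $t_2=c_\ell/24\pi$. Since $\A\psi$ fixes constants, we obtain
\begin{equation}\label{eq:deriv}
\frac{d}{d\epsilon}\Big|_{\epsilon=0}T_\ell[b+\epsilon a](f)=\sum_{m\ge1}t_m\int f\,e^{2b^\ell}\big(e^{-b^\ell}\p_u\big)^ma^\ell .
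\end{equation}
This vanishes for constant $a$, so $T_\ell[b+s]=T_\ell[b]$ for all inertial $b$ and all $s\in\R^2$. Hence \eqref{eq:deriv} takes the same value at $b=s$ as at $b=0$. That is, $e^{(2-m)s^\ell}t_m=t_m$, and only $t_2$ survives.

The right-hand side of \eqref{eq:deriv} is therefore $t_2\int f(\p_u^2a^\ell-\p_ub^\ell\,\p_ua^\ell)$. Integrating along the segment from $b=0$ to $b=a$ proves \eqref{eq:flat}. The last claim is the case $a=\psi^\sharp0$, by \eqref{eq:anomaly}.
\end{proof}

Through \eqref{eq:anomaly}, the theorem determines the anomaly of every morphism between inertial spacetimes.

\begin{remark}
Conservation on flat spacetimes alone would not suffice. For the massless scalar, $\nabla_\mu\nabla_\nu\phi$ is symmetric, homogeneous and conserved on flat spacetimes, yet its anomaly is a multiple of $(\mu''/\mu')\p_u\phi$.
\end{remark}

\subsection{The Virasoro Algebra}

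On $\M$, and on the cylinder $\M/\big((u,v)\sim(u+2\pi,v-2\pi)\big)$, we now know that $\p_vT_{uu}=0$. So $T(f\,dv\otimes\p_u)$ depends only on the integral $\xi(u)$ of $f$ along null rays. We denote it by $L(\xi)$, and write $[\xi,\eta]=\xi\eta'-\xi'\eta$.

\begin{cor}\label{cor:vir}
Let $\A$ take values in algebras and satisfy Einstein causality, with $\hbar$ a number or a formal parameter. Suppose that $T$ generates translations on $\M$, in the weak sense that $[L(\xi),L(\eta)]=i\hbar L(\eta')$ whenever $\xi=1$ on an open interval containing $\supp\eta$. Then, on $\M$ and on the cylinder,
\begin{equation}\label{eq:vir}
[L(\xi),L(\eta)]=i\hbar L([\xi,\eta])+\frac{i\hbar c_\ell}{24\pi}\int\xi'''\eta\,du
\end{equation}
for all $\xi,\eta$. In particular, the modes $L_n=L(e^{inu})$ on the cylinder satisfy
\[
[L_n,L_m]=\hbar(n-m)L_{n+m}+\frac{\hbar c_\ell}{12}n^3\delta_{n+m,0}.
\]
\end{cor}

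\begin{proof}
A constant can be localised anywhere, so by causality it commutes with every $L(\xi)$ on $\M$. Let $V(\xi,\eta)$ be the difference of the two sides of \eqref{eq:vir}. For a chart $\iota=(\mu,\nu)$ of either spacetime, \eqref{eq:chart} and \eqref{eq:flat} give
\[
\A\iota\,L(\xi)=L(\mu_*\xi)-\frac{c_\ell}{24\pi}\int S(\mu)\xi\,du,\qquad \mu_*\xi=(\mu'\xi)\circ\mu^{-1}.
\]
The classical identity $(\mu')^2\,(\mu_*\xi)'''\circ\mu=\xi'''+2S(\mu)\xi'+S(\mu)'\xi$ implies
\[
\int(\mu_*\xi)'''\,\mu_*\eta\,du=\int\xi'''\eta\,du-\int S(\mu)[\xi,\eta]\,du .
\]
Together these show that $\A\iota\,V(\xi,\eta)=V(\mu_*\xi,\mu_*\eta)$.

On $\M$, the hypothesis says that $V(\xi,\eta)=0$ if $\xi=1$ on an interval containing $\supp\eta$. A vector field which is positive on a compact interval can be straightened there by a diffeomorphism of $\R$. So $V(\xi,\eta)=0$ whenever $\xi$ is positive on an interval containing $\supp\eta$. Every real test function is a difference of two such $\xi$, and hence $V=0$.

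On the cylinder, split $\xi$ and $\eta$ into pieces supported in arcs shorter than $\pi$. Any two pieces lie in the range of $\mu$ for a single chart, so $V=0$ there too.
\end{proof}

\section{The Anomaly on Curved Spacetimes}

We now turn to arbitrary frames. We first describe the expected anomaly and show that every stress-energy tensor can be corrected so as to have it. We then find exactly when the correction must vanish.

\subsection{Standard Stress-Energy Tensors}

\begin{definition}[Standard Tensor]
A stress-energy tensor is \emph{standard} if, for a symmetric matrix $C$ of constants and all $a\in\mathfrak E$,
\begin{equation}\label{eq:standard}
\begin{aligned}
T_\ell[a]&=T_\ell[0]+\tau_\ell[a],&\quad 24\pi\,\tau_\ell[a]&=(C\p_u^2a)_\ell-\tfrac12\p_ua\cdot C\p_ua,\\
T_r[a]&=T_r[0]+\tau_r[a],& 24\pi\,\tau_r[a]&=(C\p_v^2a)_r-\tfrac12\p_va\cdot C\p_va,\\
\Theta[a]&=-\tfrac1{24\pi}C\p_u\p_va.
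\end{aligned}
\end{equation}
\end{definition}

By \eqref{eq:anomaly}, this gives the anomaly of every morphism explicitly. In the metric case $24\pi\tau_\ell=c\,(\p_u^2\rho-\frac12(\p_u\rho)^2)$, the expression familiar from \cite{DFU}. Write $\chi^*\tilde g=e^wg$. Since $\Gamma^u_{uu}=\p_u\rho$, a standard metric tensor satisfies
\begin{equation}\label{eq:LM}
\begin{gathered}
\an(\chi)(f\,e^r\otimes e_\ell)=-\frac{c}{24\pi}\int_Mf\,\big(\nabla dw-\tfrac12dw\otimes dw\big)(e_\ell,e_\ell)\;e^\ell\wedge e^r,\\
T^\mu{}_\mu=\frac{c}{24\pi}R,
\end{gathered}
\end{equation}
where $R=-4e^{-\rho}\p_u\p_v\rho$ is the scalar curvature. Up to normalisation, the integrand is a component of the Schwarzian tensor of Osgood and Stowe \cite{OS}.

\begin{example}[The Massless Scalar Field]\label{ex:scalar}
Take the algebra of \cite{CRV}, with functionals restricted to solutions. Give it the topology of uniform convergence, on compact sets, of each $\hbar$-coefficient and its derivatives. Its constants are $\CC[[\hbar]]$. We represent $\A(\M)$ using $H_0=-\frac1{4\pi}\log|(u-u')(v-v')|$.

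Near the diagonal, the world function of $\M_a$ is $\frac12(u-u')(v-v')e^{s}$ with $s$ smooth. The coefficient of the logarithm in the Hadamard parametrix is $1$ to all orders, so $H^{\rm sing}=H_0-s/4\pi$ up to a constant. Since $\int e^\rho du$ is an affine parameter on null rays, on $v=v'$ we have $e^s=(u-u')^{-1}\int_{u'}^ue^{\rho(y,v)}dy$. Hence, on the diagonal,
\[
\p_u\p_{u'}s=\tfrac16\big(\p_u^2\rho-\tfrac12(\p_u\rho)^2\big).
\]
The covariantly ordered $(\p_u\phi)^2$ is therefore the component $T_\ell$ of a standard metric tensor with $c=\hbar$. The field used in \cite{CRV} is half of this one. So the anomaly in \eqref{eq:LM} is a constant multiple of their $\widetilde S(\chi)$, and \eqref{eq:LM} is the formula they proposed.
\end{example}

\begin{theorem}\label{thm:split}
Every stress-energy tensor can be written as
\[
T_\sM(h)=\Lambda\int_M\operatorname{tr}(h)\,e^\ell\wedge e^r+T^{\rm st}_\sM(h)+N_\sM(h),
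\]
where $T^{\rm st}$ is standard, with the central matrix of $T$, and $N$ is a stress-energy tensor which vanishes on all inertial spacetimes. If $T$ is metric, so are $T^{\rm st}$ and $N$.
\end{theorem}

\begin{proof}
Define $T^{\rm st}[a]$ by the right-hand sides of \eqref{eq:standard}. Smoothness and (P1) are clear. Property (P3) follows by differentiation, using $\p_vT_\ell[0]=\p_uT_r[0]=0$ and the symmetry of $C$. The chain rule gives
\[
\tau_\ell[\psi^\sharp a]=(\mu')^2\,\tau_\ell[a]\circ\psi+\frac{c_\ell}{24\pi}S(\mu),\qquad
\p_u\p_v\,\psi^\sharp a=\mu'\nu'\,(\p_u\p_va)\circ\psi ,
\]
and similarly for $\tau_r$. With Theorem~\ref{thm:flat}, these prove (P2). So $T^{\rm st}$ is a stress-energy tensor by Lemma~\ref{lem:plane}, and so is the term involving $\Lambda$. The remainder vanishes for inertial $a$ by \eqref{eq:flat}. If $T$ is metric, then all entries of $C$ agree, so $T^{\rm st}$ is metric.
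\end{proof}

\subsection{The L\"uscher--Mack Theorem}

Whether $N$ vanishes depends on how fast observables can grow when they are shrunk to a point. Let $\delta_{x,\lambda}(y)=x+\lambda y$, which is an automorphism of $\M$ for $\lambda>0$.

\begin{definition}[Lowest Dimension]\label{def:dim}
The \emph{lowest dimension} $\Delta(\A)\in[-\infty,0]$ is the supremum of the numbers $\Delta\le0$ with the following property. There is a family of seminorms on $\A(\M)$, separating the points of every $\A_O$, each of which satisfies
\[
\|\A\delta_{x,\lambda}\,A\|=O(\lambda^\Delta)\qquad(\lambda\to0),
\]
uniformly for $x$ in compact sets and $A$ in bounded sets.
\end{definition}

The name reflects the fact that a field of dimension $\Delta$ satisfies $\A\delta_{x,\lambda}\Phi(y)=\lambda^\Delta\Phi(x+\lambda y)$.

\begin{example}
Suppose that $\A(\M)$ has a state $\omega$ which is invariant under translations and dilations. Suppose also that $\omega(A^*A)^{1/2}$ is continuous, and is a norm on each $\A_O$, as in the Reeh--Schlieder theorem. This single seminorm shows that $\Delta(\A)=0$.

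For the massless scalar, use the absolute values of the $\hbar$-coefficients of $A[\phi]$, for solutions $\phi$. The functions $\phi\circ\delta_{x,\lambda}$ stay in a compact set, and $\delta_{x,\lambda}^*H_0=H_0-\frac1{2\pi}\log\lambda$. So each seminorm grows at most like a power of $|\log\lambda|$, and again $\Delta(\A)=0$.
\end{example}

\begin{theorem}\label{thm:main}
Let $T$ be a homogeneous stress-energy tensor of a theory $\A$. Suppose that one of the following holds:
\begin{itemize}
\item[\textup{(i)}] $T$ is metric and $\Delta(\A)>-12$;
\item[\textup{(ii)}] $\Delta(\A)>-4$;
\item[\textup{(iii)}] the anomaly of $T$ takes values in the constants.
\end{itemize}
Then $T$ is standard. In particular, if $T$ is metric, then \eqref{eq:LM} holds for every morphism, with a single constant $c$.
\end{theorem}

\begin{proof}
Homogeneity and \eqref{eq:flat} give $\Lambda=0$. Applying (P2) to $\psi(u,v)=(\lambda u,\lambda'v)$ gives $\theta(\lambda p,\lambda'q)=\lambda\lambda'\theta(p,q)$, so $\theta=-Cpq/24\pi$. By \eqref{eq:symbols}, $\dot T=\dot T^{\rm st}$. Thus the tensor $N$ of Theorem~\ref{thm:split} is homogeneous, with $N[0]=0$ and $\dot N=0$.

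Put $D=13$ in case (i), and $D=5$ otherwise. In Appendix~\ref{app:expansion} we show that $N[a]$ equals its Taylor series at $0$, and that only coefficients $X_{\boldsymbol\alpha}$ with $|\boldsymbol\alpha|\le D$ occur. Suppose that $N\ne0$, and let $K$ be its first non-zero derivative at $0$, of order $n-1\ge2$. We shall use four properties of $K$.
\begin{itemize}
\item[(S1)] $K$ is symmetric in $a_1,\dots,a_{n-1}$. In case (i) it depends on each $a_j$ only through $a_j^\ell+a_j^r$, and $K_{\Theta_\ell}=K_{\Theta_r}$.
\item[(S2)] $K$ vanishes if some $a_j$ is inertial.
\item[(S3)] $\p_vK_{T_\ell}+\p_uK_{\Theta_\ell}=\p_uK_{T_r}+\p_vK_{\Theta_r}=0$.
\item[(S4)] $K_\Theta(a,\dots,a;Ya)=0$ for compactly supported $a$ and $Y=\p_u,\p_v$. In case (i) this also holds for $Y=u\p_u-v\p_v$.
\end{itemize}
Property (S1) is clear. For (S2), the derivative of $N$ of order $n-2$ vanishes at $0$, and hence at every inertial frame by (P1) and (P2). We differentiate this statement along a line of inertial frames. Properties (S3) and (S4) are the leading terms of (P3) and \eqref{eq:key}. The analogue of \eqref{eq:key} for the boost holds because $N[a]$ is supported in $\supp a$, where $dY$ is antisymmetric.

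These conditions amount to a finite linear system $A(\p_u,\p_v)X=0$, with constant scalar coefficients, for the list $X$ of coefficients of the four components of $K$. For (S1)--(S3) this follows by comparing coefficients. For (S4) we first polarise and move all derivatives off one argument. If the translations give $A_uX=A_vX=0$, then the boost gives $(uA_u-vA_v+A_0)X=0$, where $A_0$ also has constant coefficients. We may replace this last equation by $A_0X=0$.

In Appendix~\ref{app:symbols} we show that $A(\zeta)$ is injective for every $\zeta\in\CC^2\setminus\{0\}$. Its maximal minors therefore have no common zero away from the origin. By the Nullstellensatz, the ideal they generate contains $\zeta_u^m$ and $\zeta_v^m$ for some $m$. By Cramer's rule, each maximal minor of $A(\p_u,\p_v)$ annihilates $X$. Hence $\p_u^mX=\p_v^mX=0$, and every $X_{\boldsymbol\alpha}$ is a constant by Lemma~\ref{lem:const}.

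The scaling law \eqref{eq:scaling} now reads $\lambda^2X_{\boldsymbol\alpha}=\lambda^{|\boldsymbol\alpha|}X_{\boldsymbol\alpha}$, so only terms with $|\boldsymbol\alpha|=2$ remain. These vanish by the last part of Proposition~\ref{prop:symbols}, applied to each $\varpi\circ X$. So $K=0$, which is a contradiction.
\end{proof}

\begin{remark}
Case (iii) applies, with no bound on dimensions, if $T$ generates the relative Cauchy evolution of \cite{BFV} and the centre of $\A(\M)$ consists of constants. Indeed, $j_a$ intertwines the Cauchy morphisms which define that evolution on $\M_a$ and on $\M$. So $T[a](h)$ and $T[0](h)$ generate the same derivation, and their difference is central.
\end{remark}

\subsection{Sharpness of the Bounds}

\begin{theorem}\label{thm:sharp}
For $m=2$ and $m=6$ there is an algebra-valued theory $\mathfrak B_m$, satisfying Einstein causality and the time-slice axiom, with $\Delta(\mathfrak B_m)=-2m$. It has a homogeneous stress-energy tensor whose chiral anomaly does not take values in the constants. For $m=6$ this tensor is metric.
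\end{theorem}

\begin{proof}
Let $M_\ell$ and $M_r$ be the 1-manifolds formed by the two families of null geodesics of $\sM$. Morphisms induce open embeddings of these manifolds, and Cauchy morphisms induce diffeomorphisms; see \cite[\S2]{CRV2}. Let $V_m(\sM)$ be the space of compactly supported smooth differentials on $M_\ell\times M_r$ which locally have the form $\gamma(f)=f(u,v)\,du^{m+1}dv^{m+1}$. Put $\mathfrak B_m=\CC\oplus V_m$, with zero product on $V_m$ and with morphisms acting by pushforward. Both axioms are then immediate. On $V_m(\M)$, the map $\delta_{x,\lambda}$ multiplies $\int|f|$ by $\lambda^{-2m}$, so $\Delta(\mathfrak B_m)\ge-2m$.

We choose a column $I=(I_1,I_2,I_3)^{\mathsf T}$ of scalar invariants of the frame:
\[
\begin{aligned}
m=6:&\quad I_1=R,\quad I_2=\Box R,\quad I_3=\Box^2R;\\
m=2:&\quad de^\ell=-I_1\,e^\ell\wedge e^r,\quad de^r=I_2\,e^\ell\wedge e^r,\quad I_3=e_r(I_2).
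\end{aligned}
\]
Evaluating these on $\M_a$, we define
\begin{equation}\label{eq:counter}
N[a](h)=\gamma\big(e^{m\rho}\det(\delta_hI,\ \p_uI,\ \p_vI)\big).
\end{equation}
This family is smooth and satisfies (P1). It satisfies (P2) because the $I_j$ are scalars. For $h=h_Y$ the first column is $YI$, which is a combination of the other two, so $N$ is conserved. Adding $s\in\R^2$ to $a$ multiplies the determinant by $e^{-m(s^\ell+s^r)}$, so $N$ is homogeneous. For $m=6$ the invariants depend only on $g$, so $N$ is metric.

We next compute the coefficient of $\epsilon^2$ in $N[\epsilon a](f\,du\otimes\p_u)$. All terms of $N[\epsilon a]$ of lower order vanish.

For $m=2$ we have $I_1=e^{-a^r}\p_va^\ell$ and $I_2=e^{-a^\ell}\p_ua^r$. Take $a^\ell=0$ and $\p_ua^r=u+v^2/2$. To first order $I=\epsilon(0,u+v^2/2,v)^{\mathsf T}$, so the coefficient is $\gamma(Pf)$ with $P=\p_v$.

For $m=6$ put $\Box_0=4\p_u\p_v$, and take $\Box_0\rho=-u^2v/8$. To first order $I=\epsilon(u^2v/8,u,0)^{\mathsf T}$, so the coefficient is $\gamma(Pf)$ with $P=\frac18u^2\Box_0^3$.

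In both cases (P3) shows that the coefficient of $\epsilon^2$ in $N[\epsilon a](\p_vf\,dv\otimes\p_u)$ is $-\gamma(P\p_uf)$, which is non-zero for suitable $f$. Since $N[0]=0$, the chiral anomaly of $j_{\epsilon a}$ takes a non-zero value in $V_m(\M)$ for some $\epsilon$. Such a value is not translation invariant, so it is not a constant. Theorem~\ref{thm:main} now forces $\Delta(\mathfrak B_m)=-2m$.
\end{proof}

Non-commutative examples are obtained by tensoring $\mathfrak B_m$ with the massless scalar and adding $N$ to the tensor of Example~\ref{ex:scalar}. The sum satisfies the Virasoro relations with $c=\hbar$, but violates \eqref{eq:LM}.

\section{Conclusion and Outlook}

We have shown that the transformation law found in \cite{CRV} for the massless scalar follows, on Minkowski space and the cylinder, from local conformal covariance, conservation and smoothness alone. On curved spacetimes the only obstruction for a homogeneous tensor comes from fields of sufficiently negative dimension, and we have located the threshold exactly.

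We have not addressed the other half of the classical theorem, in which conformal symmetry is deduced from scale symmetry. It would be interesting to know when a locally covariant theory with only rigid scale covariance extends to $\mathsf{CFLoc}$. Some form of positivity is presumably needed for that.

\appendix

\section{Expansion in the Background}\label{app:expansion}

Here we show that a bound on dimensions turns smooth dependence on the frame into polynomial dependence. Scaling is used in a similar spirit in \cite{HW01}, for c-number ambiguities.

Let $F$ be a component of a homogeneous stress-energy tensor, and let $X_{\boldsymbol\alpha}$ be the coefficients of its derivatives at $0$. Put $a_{x,\lambda}(y)=a(x+\lambda y)-a(x)$. Homogeneity and (P2) give
\begin{equation}\label{eq:zoom}
F[a](f\circ\delta_{x,\lambda}^{-1})=\A\delta_{x,\lambda}\,F[a_{x,\lambda}](f).
\end{equation}
By uniqueness of coefficients, $X_{\boldsymbol\alpha}=0$ if some $|\alpha_j|=0$, and
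\begin{equation}\label{eq:scaling}
X_{\boldsymbol\alpha}(f\circ\delta_{x,\lambda}^{-1})=\lambda^{|\boldsymbol\alpha|}\,\A\delta_{x,\lambda}\,X_{\boldsymbol\alpha}(f).
\end{equation}

\begin{prop}
Let $D\ge2$ be an integer. Suppose that $\Delta(\A)>1-D$, or that $F$ takes values in $\cc$. Then $X_{\boldsymbol\alpha}=0$ for $|\boldsymbol\alpha|>D$, and for all $a\in\mathfrak E$
\[
F[a](f)=\sum_{k=0}^D\frac1{k!}\sum_{|\boldsymbol\alpha|\le D}X_{\boldsymbol\alpha}(f\,a_{\alpha_1}\cdots a_{\alpha_k}).
\]
\end{prop}

\begin{proof}
Let $G[a](f)$ be the difference of the two sides. It is smooth, and it satisfies \eqref{eq:zoom} by \eqref{eq:scaling}. Fix $a$. The curve $\lambda\mapsto a_{x,\lambda}$ is smooth, vanishes at $\lambda=0$, and has polynomials in $y$ as its Taylor coefficients. By the chain rule, the Taylor series in $\lambda$ of $F[a_{x,\lambda}](f)$ may therefore be computed from \eqref{eq:coeff}. The term indexed by $\boldsymbol\alpha$ is $O(\lambda^{|\boldsymbol\alpha|})$, so the Taylor series of $G[a_{x,\lambda}](f)$ has no terms of degree at most $D$.

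The derivative of order $D+1$ is jointly continuous in $(x,\lambda,f)$. By Taylor's theorem, the elements
\[
\lambda^{-D-1}G[a_{x,\lambda}](f),\qquad 0<\lambda\le1,
\]
form a weakly bounded set, and hence a bounded set, when $x$ and $f$ range over compact sets.

Choose a test function $\beta$ with $\sum_{z\in\mathbb Z^2}\beta(y-z)=1$. For a fixed $f$, put $f_{x,\lambda}=\beta\cdot(f\circ\delta_{x,\lambda})$. These functions lie in a compact set for $0<\lambda\le1$, and \eqref{eq:zoom} gives
\[
G[a](f)=\sum_{x\in\lambda\mathbb Z^2}\A\delta_{x,\lambda}\,G[a_{x,\lambda}](f_{x,\lambda}).
\]
There are $O(\lambda^{-2})$ non-zero terms, all with $x$ in a fixed compact set. Choose $\Delta>1-D$ and seminorms as in Definition~\ref{def:dim}. Then $\|G[a](f)\|=O(\lambda^{D-1+\Delta})$, which tends to zero. Hence $G=0$.

If $F$ takes values in $\cc$, then so does $G$, and $\A\delta_{x,\lambda}$ acts trivially. The same estimate then holds with $\Delta=0$ for every continuous seminorm. In either case, the higher coefficients vanish by uniqueness.
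\end{proof}

\section{Exponential Solutions}\label{app:symbols}

Here we solve the system (S1)--(S4) for exponential coefficients. We use the transform method, which converts identities between differential polynomials into commutative algebra; see \cite{Olv}. Conditions such as (S4), and Jacobian expressions such as \eqref{eq:counter}, are familiar from Takens' problem on conservation laws and variational principles \cite{Tak,AP}.

Fix $n\ge3$ and $\zeta\in\CC^2$. Let $S$ be the affine space of tuples $k_i=(p_i,q_i)\in\CC^2$, $1\le i\le n$, with $\sum_ik_i=-\zeta$. Any $n-1$ of the $k_i$ are coordinates on $S$. We write $k_i\wedge k_j=p_iq_j-p_jq_i$.

We need the following case of the exactness of the Buchsbaum--Rim complex \cite[Theorem A2.10]{Eis}. Suppose that the $2\times2$ minors of a $2\times n$ matrix over a polynomial ring, with columns $k_i$, cut out a set of codimension $n-1$. Then the relations between the columns are generated by
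\begin{equation}\label{eq:cramer}
(k_j\wedge k_l)\,k_i+(k_l\wedge k_i)\,k_j+(k_i\wedge k_j)\,k_l=0 .
\end{equation}

\begin{lemma}\label{lem:syzygy}
Let $\zeta\ne0$, and let $B_1,\dots,B_n$ be polynomials on $S$, of degree at most $d$, with $\sum_iB_ik_i=0$. Then $B_i=\sum_{j<l}W_{ijl}\,k_j\wedge k_l$, where the polynomials $W_{ijl}$ are alternating in their indices and have degree at most $d-2$.
\end{lemma}

\begin{proof}
After a linear change of coordinates in $\CC^2$, the space $S$ is given by $\sum p_i=0$ and $\sum q_i=1$. Using $\sum q_i$, homogenise each $B_i$ to degree $d$ in the polynomial ring $\CC[p_i,q_i]/(\sum p_i)$, which has dimension $2n-1$. The relation continues to hold there. The minors vanish where the row $(p_i)$ is zero, and where the row $(q_i)$ is a multiple of it. Both sets have dimension $n$, so the codimension is $n-1$. We apply the result just quoted, take the part of degree $d$, and restrict to $S$.
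\end{proof}

\begin{prop}\label{prop:symbols}
Consider \textup{(S1)--(S4)} for scalar coefficients $X_{\boldsymbol\alpha}=x_{\boldsymbol\alpha}e^{\zeta_uu+\zeta_vv}$, with $x_{\boldsymbol\alpha}\in\CC$ and $|\boldsymbol\alpha|\le D$. Here $D=13$ in case \textup{(i)} of Theorem~\ref{thm:main}, and $D=5$ otherwise. If $\zeta\ne0$, the only solution is zero. The same holds for $\zeta=0$ if only terms with $|\boldsymbol\alpha|=2$ are present.
\end{prop}

\begin{proof}
Place the test function in slot $1$ and the other arguments of $K$ in slots $2,\dots,n$. Let $k_i$ stand for the derivatives acting on slot $i$. Each component of $K$ is then the integral of the exponential against a multilinear differential expression, whose symbol is a polynomial in the $k_i$. By integration by parts, such a form vanishes exactly when its symbol vanishes on $S$.

Let $B_1$ be the symbol of $K_\Theta$. It has degree at most $D$, and it depends on a label $\ell$ or $r$ in each slot. Let $B_i$ be obtained from it by exchanging slots $1$ and $i$, including their labels. By (S1), permutations of the slots permute the $B_i$.

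\emph{Common factors.} Let $\pi_j=q_j$ if slot $j$ has label $\ell$, and $\pi_j=p_j$ otherwise. By (S2), $\pi_j$ divides $B_1$ for $j\ge2$. If slot $1$ has label $\ell$, then (S3) reads $q_1B'+p_1B_1=0$ on $S$, where $B'$ is the symbol of $K_{T_\ell}$. The label $r$ is similar. So $\pi_1$ also divides $B_1$, and $B_1=0$ implies $K=0$.

Since $n\ge3$, the functions $p_j,q_j$ are pairwise non-proportional on $S$. Hence every $B_i$ is divisible by $\Pi=\prod_j\pi_j$. This has degree at least $3$, which proves the claim for $\zeta=0$. In case (i) the $B_i$ do not depend on the labels, so we may instead take $\Pi=\prod_jp_jq_j$.

Now let $\zeta\ne0$. For translations, the polarisation of (S4) is $\sum_iB_ik_i=0$ on $S$. By Lemma~\ref{lem:syzygy},
\begin{equation}\label{eq:W}
B_i=\Pi\sum_{j<l}W_{ijl}\,k_j\wedge k_l,\qquad \deg W_{ijl}\le D-2-\deg\Pi .
\end{equation}
Averaging over permutations of the slots, we may assume that these permute the $W_{ijl}$. Then $W:=W_{123}$ is alternating in the first three slots, and it suffices to show that $W=0$.

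\emph{The case $D=5$.} Here $\deg W\le3-n$. So either $W=0$, or $n=3$ and $W$ depends only on the labels. An alternating function of three labels, each taking two values, is zero.

\emph{The case $D=13$.} Here $\deg W\le11-2n$, and there are no labels. Alternating polynomials in $k_1,k_2,k_3$ are spanned by determinants formed from three distinct monomials. The only ones of degree at most $2$ are therefore the multiples of
\[
Q_{123}=k_1\wedge k_2+k_2\wedge k_3+k_3\wedge k_1 .
\]
This settles $n\ge5$.

For $n=3$ and $n=4$ we use the boost. Extend the $W_{ijl}$ off $S$ in any way which is alternating in the indices, and extend the $B_i$ by \eqref{eq:W}. By \eqref{eq:cramer}, $\sum_iB_ik_i=0$ identically. Put $E_i=p_i\p_{p_i}-q_i\p_{q_i}$. By the Leibniz rule, the polarised boost condition has symbol
\[
\sum_i(up_i-vq_i)B_i+\sum_iE_iB_i ,
\]
in which the first sum vanishes. Since $E_i\Pi=0$, the condition becomes
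\begin{equation}\label{eq:boost}
\begin{gathered}
\sum_{i<j<l}Z_{ijl}W_{ijl}=0\quad\text{on }S,\\
Z_{ijl}=(k_j\wedge k_l)E_i+(k_l\wedge k_i)E_j+(k_i\wedge k_j)E_l .
\end{gathered}
\end{equation}

Let $n=3$, so that $\deg W\le5$. The vector field $Z=Z_{123}$ is tangent to $S$ by \eqref{eq:cramer}, and on $S$ it annihilates $W$ and each $p_iq_i$. The polynomial $W$ vanishes on the plane $k_1=k_2$, which lies in the irreducible 3-dimensional quadric $p_1q_1=p_2q_2$. On this plane
\[
Z(k_1-k_2)=2(\zeta\wedge k_1)\,(p_1,-q_1),
\]
which is generically non-zero. So the complex flow of $Z$ sweeps the plane over an open piece of the quadric, and $W$ vanishes there. Hence $p_1q_1-p_2q_2$ divides $W$. By symmetry, $W$ is divisible by all three of the distinct irreducible quadrics $p_iq_i-p_jq_j$. Their product has degree $6$, so $W=0$.

Let $n=4$, so that $\deg W\le3$. Write $W$ as an alternating polynomial in the coordinates $k_1,k_2,k_3$. At $k_4=0$ the vector fields $Z_{ij4}$ vanish, so \eqref{eq:boost} reduces to the case $n=3$. Thus $W$ vanishes where $k_4=0$, and $W=p_4W'+q_4W''$ with $W',W''$ of degree at most $2$. Antisymmetrising in $k_1,k_2,k_3$ gives $W=w(k_4)Q_{123}$ for a linear form $w$. We use this formula and its permutations as the extension off $S$. A direct computation gives
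\[
J(k_1,k_2,k_3):=Z_{123}Q_{123}=2\sum_{\rm cyclic}\big(p_1^2q_2q_3-q_1^2p_2p_3\big).
\]
So \eqref{eq:boost} says that $\sum_iw(k_i)\,J\big((k_j)_{j\ne i}\big)$ vanishes on $S$. Being homogeneous, this polynomial also vanishes where $\sum_ik_i=0$. At
\[
k_1=k_2=(1,0),\qquad k_3=(0,1),\qquad k_4=(-2,-1),
\]
the four values of $J$ are $2,2,-2,-2$, and the sum is $8\,w(1,0)$. Hence $w(1,0)=0$. Exchanging the roles of $p$ and $q$ gives $w(0,1)=0$, so $W=0$.
\end{proof}

\begin{thebibliography}{CRV22}

\bibitem[AW84]{AW} L.~Alvarez-Gaum\'e and E.~Witten. Gravitational anomalies. \emph{Nucl. Phys. B} 234 (1984), 269--330.

\bibitem[AP95]{AP} I.~M.~Anderson and J.~Pohjanpelto. Variational principles for differential equations with symmetries and conservation laws II. Polynomial differential equations. \emph{Math. Ann.} 301 (1995), 627--653.

\bibitem[BGS21]{BGS} M.~Benini, L.~Giorgetti and A.~Schenkel. A skeletal model for 2d conformal AQFTs. arXiv:2111.01837.

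\bibitem[BFV03]{BFV} R.~Brunetti, K.~Fredenhagen and R.~Verch. The generally covariant locality principle -- a new paradigm for local quantum physics. \emph{Commun. Math. Phys.} 237 (2003), 31--68.

\bibitem[CRV21]{CRV} S.~Crawford, K.~Rejzner and B.~Vicedo. Lorentzian 2d CFT from the pAQFT perspective. arXiv:2107.12347.

\bibitem[CRV22]{CRV2} S.~Crawford, K.~Rejzner and B.~Vicedo. Chirality in 2d pAQFT. arXiv:2205.01003.

\bibitem[DFU76]{DFU} P.~C.~W.~Davies, S.~A.~Fulling and W.~G.~Unruh. Energy-momentum tensor near an evaporating black hole. \emph{Phys. Rev. D} 13 (1976), 2720--2723.

\bibitem[Eis95]{Eis} D.~Eisenbud. \emph{Commutative Algebra with a View Toward Algebraic Geometry}. Springer, 1995.

\bibitem[FLP17]{FLP} K.~Farnsworth, M.~A.~Luty and V.~Prilepina. Weyl versus conformal invariance in quantum field theory. arXiv:1702.07079.

\bibitem[FH04]{FH} C.~J.~Fewster and S.~Hollands. Quantum energy inequalities in two-dimensional conformal field theory. arXiv:math-ph/0412028.

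\bibitem[HW01]{HW01} S.~Hollands and R.~M.~Wald. Local Wick polynomials and time ordered products of quantum fields in curved spacetime. arXiv:gr-qc/0103074.

\bibitem[HW04]{HW05} S.~Hollands and R.~M.~Wald. Conservation of the stress tensor in perturbative interacting quantum field theory in curved spacetimes. arXiv:gr-qc/0404074.

\bibitem[LM76]{LM} M.~L\"uscher and G.~Mack. The energy momentum tensor of critical quantum field theories in 1+1 dimensions. Unpublished manuscript, 1976.

\bibitem[Olv87]{Olv} P.~J.~Olver. Invariant theory and differential equations. In \emph{Lecture Notes in Math.} 1278, Springer, 1987, 62--80.

\bibitem[OS92]{OS} B.~Osgood and D.~Stowe. The Schwarzian derivative and conformal mapping of Riemannian manifolds. \emph{Duke Math. J.} 67 (1992), 57--99.

\bibitem[Pin08]{Pin} N.~Pinamonti. Conformal generally covariant quantum field theory: the scalar field and its Wick products. arXiv:0806.0803.

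\bibitem[Tak77]{Tak} F.~Takens. Symmetries, conservation laws and variational principles. In \emph{Lecture Notes in Math.} 597, Springer, 1977, 581--604.

\end{thebibliography}
\end{document}
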